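# Selling a Single Item with Negative Externalities: How Much Profit Does a Simple Policy Cost?

Claude

*Autonomous unpublished manuscript*

## Abstract

A regulator can reduce the harm caused by insecure devices by fining their owners, by mandating security from their producer, or by doing both. A policy is *simple* if it uses only one of these tools. Chattopadhyay, Feamster, Ferreira, Huang and Weinberg (2019) showed that, when a buyer's value and security skill are independent, every policy is matched by a simple one with $1/8$ of its profit and $40/3$ times its externalities.

We improve this to $1/2$ of the profit and $e$ times the externalities. We then characterize the threshold for the fraction of profit that can be kept with bounded externalities. It is $1/K$, where $K$ is the best constant in an inequality between three posted-price revenues, and $1-1/e\le 1/K\le 30/41$. We also show that the externality factor cannot approach $1$, however little profit is required. Without independence, the profit threshold is exactly $1/2$, and the externality factor grows doubly logarithmically, which is tight.

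## 1 Introduction

When an Internet-connected camera is hijacked for a denial-of-service attack, the damage falls on people who neither built nor bought it. Both the producer and the owner could have made the attack less likely, and a regulator can put pressure on either. Security standards raise production costs, and fines lower what consumers will pay, so both tools reduce the seller's profit.

Chattopadhyay et al. [1] introduced a model of this tradeoff and asked whether one tool is enough. Say that $(\alpha,\beta)$ is *achievable* if every policy in every market is matched by a simple policy with at least $\alpha$ times its profit and at most $\beta$ times its externalities. Their theorem for general markets says that $(1/8,40/3)$ is achievable. They also show that $(1,\beta)$ is not achievable for any $\beta$, although their example breaks down once a small fraction of the profit is given up. One might therefore hope to push either factor arbitrarily close to $1$ by paying a constant in the other. We show that both hopes fail.

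Our contributions are as follows. (i) We prove that $(1/2,e)$ and $(1/6,3/2)$ are achievable, as is $((1-1/e)(1-1/\beta),\beta)$ for every $\beta\ge2$ (Section 6). At $\beta=40/3$, this raises the profit guarantee from $0.125$ to more than $0.584$. (ii) We characterize the profit threshold beyond which no finite $\beta$ suffices. For markets with two skill levels it is exactly $3/4$ (Section 7). (iii) We show that $(\alpha,1.004)$ is not achievable for any $\alpha>0$ (Section 8). (iv) We give bounds for correlated markets that are tight in both criteria. In particular, no constant-factor guarantee holds without independence (Section 9).

## 2 Related Work

**Regulating Production or Payments.** The model is due to [1], whose Theorem 3 is the best previous guarantee that we know of. We use two ideas from that paper. One is the pair of policy transformations in Observation 2. The other is a dichotomy: either a large fine drives ineffective buyers away, or values have a heavy tail that can pay for a high security standard. Lemma 2 is a quantitative form of this dichotomy. Comparing regulatory instruments has a long history, from Weitzman [2] to recent worst-case analyses such as Kang [3], which study different models.

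**Approximation in Auction Design.** Taking the better of two simple mechanisms is a familiar approach [5], and Hart and Nisan [4] compare the posted-price revenue of a sum with that of its summands. Our constant $K$ is of this kind, with summands that may be negative. Averaging over prices along an equal-revenue curve is a standard source of the constant $1-1/e$ (see, for example, [6]), and we use it in Section 6. Our proofs rely on no results from these papers.

## 3 Model

We recall the model of [1], in slightly different notation.

**Buyers and Policies.** A buyer has a value $v\ge0$ and an effectiveness $k\ge0$. We mostly work with $a:=1/k\in(0,\infty]$. A policy $s=(y,c,p)\in\mathbb R_+^3$ consists of a fine, a security level (which is also the production cost), and a price. It is a *fine policy* if $c=0$, a *cost policy* if $y=0$, and *simple* in either case.

**Utilities.** If a buyer spends effort $h\ge0$, her device is compromised with probability $e^{-c-kh}$, and her utility is $v-p-h-ye^{-c-kh}$. Put $z:=ye^{-c}$, and define

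$$r_x(a):=\min\{1,a/x\},\qquad L_x(a):=\int_0^x r_t(a)\,dt=\begin{cases}x,&x\le a,\\ a\,(1+\ln(x/a)),&x\ge a,\end{cases}$$

with $r_0:=1$. At her optimal effort, her *risk* of compromise is $e^{-c}r_z(a)$, and her *loss* (effort plus expected fine) is $L_z(a)$. She purchases if and only if $v\ge p+L_z(a)$.

**Profits and Externalities.** A market is a distribution over $(v,k)$. As in [1], $v$ and $k$ are independent unless we say otherwise. We write

$$\mathrm{Prof}(s):=(p-c)\Pr[\text{purchase}],\qquad \mathrm{Ext}(s):=\mathbb E[\text{risk}\mid\text{purchase}].$$

**Definition 1.** An *$(\alpha,\beta)$-approximation* of $s$ is a simple policy $s'$ with $\mathrm{Prof}(s')\ge\alpha\,\mathrm{Prof}(s)$ and $\mathrm{Ext}(s')\le\beta\,\mathrm{Ext}(s)$. The pair $(\alpha,\beta)$ is *achievable* if, in every independent market, every policy with positive profit has such an approximation.

**Recap of Notation.** Throughout, $s=(y,c,p)$ is a benchmark policy with positive profit.

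| Variable | Meaning |
|---|---|
| $m=p-c$ | margin of $s$ |
| $Q$ | probability of purchase under $s$ |
| $R=mQ$ | profit of $s$ |
| $\mu$ | distribution of $a$ among purchasers under $s$ |
| $\rho=\mathbb E_\mu[r_z(a)]$ | average risk relative to $e^{-c}$ |
| $\mathcal E=e^{-c}\rho$ | externalities of $s$ |
| $\mathrm{Rev}(Z)=\sup_{x>0}x\Pr[Z\ge x]$ | posted-price revenue of a random variable $Z$ |

### 3.1 Preliminary Observations

Both observations hold without independence. The first is immediate from the definition of $L$.

**Observation 1.** $L_x(a)$ is increasing in $x$ and nondecreasing in $a$, and $x-L_x(a)$ is nondecreasing in $x$. For $x'\ge x>0$,

$$L_{x'}(a)-L_x(a)\le a\ln(x'/x),$$

with equality if $a\le x$. Moreover, $L_x(a)=x\,\phi(r_x(a))$, where $\phi(r):=r(1-\ln r)$ is increasing and concave on $(0,1]$.

**Observation 2.** Let $\beta>1$. If $c\le\ln\beta$ or $\beta\rho\ge1$, then $s$ has a $(1,\beta)$-approximation.

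*Proof.* The fine policy $(z,0,p)$ has the same purchasers as $s$, margin $p\ge m$, and externalities $e^c\mathcal E$. The cost policy $(0,c,p)$ keeps every purchaser, has margin $m$, and has externalities $e^{-c}=\mathcal E/\rho$. ∎

Call $s$ *$\beta$-hard* if $c>\ln\beta$ and $\beta\rho<1$. In that case $z>0$, and we set

$$T:=\ln\frac1{\beta\rho}>0,\qquad C:=c+T,\qquad\text{so that}\qquad e^{-C}=\beta\mathcal E .$$

We will also use the identity

$$\mathbb E_\mu[\min\{a,z\}]=z\rho. \tag{1}$$

The cost policy $(0,C,C+x)$ has externalities $\beta\mathcal E$ and profit $x\Pr[v-C\ge x]$. So if a $\beta$-hard policy has no $(\alpha,\beta)$-approximation, then

$$\mathrm{Rev}(v-C)\le\alpha R. \tag{2}$$

## 4 Roadmap of Technical Sections

- Section 5 shows that a sufficiently large fine meets the externality target whenever it is at least as profitable as the cost policies that meet it. After this, we only need to compare profits.
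- Section 6 makes that comparison at each quantile of $\mu$ and averages the results. This gives our explicit guarantees (Theorem 1).
- Section 7 shows that the benchmark is essentially a convex combination of a cost policy and a fine policy. This yields the optimal profit threshold (Theorem 2).
- Section 8 gives a market in which the externality factor is bounded away from $1$ (Theorem 3).
- Section 9 drops independence (Theorem 4).

## 5 Warm-up: When Is a Fine Safe?

The danger in a fine policy is that ineffective buyers with high values purchase anyway and leave their devices unprotected. By independence, effective buyers have high values just as often, and a cost policy can profit from all of them.

**Lemma 1.** For every $C\ge0$ and every policy $(y,c,p)$,

$$\mathbb E\big[(p+L_z(a)-C)^+\cdot\mathbb I(\text{purchase})\big]\le\mathrm{Rev}(v-C).$$

*Proof.* Condition on $a$, and put $x=p+L_z(a)-C$. By independence, the conditional expectation is $x^+\Pr[v-C\ge x]\le\mathrm{Rev}(v-C)$. ∎

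**Lemma 2 (Safe Fines).** Let $C>0$. Suppose the fine policy $s'=(y',0,p')$ has positive profit, $\mathrm{Prof}(s')\ge\mathrm{Rev}(v-C)$, and $y'\ge(1+p')e^C$. Then $\mathrm{Ext}(s')\le e^{-C}$.

*Proof.* Let $\theta=C/(1+C)$ and $r_*=\theta/y'$. Then $y'\phi(r_*)=\theta(1+\ln(y'/\theta))\ge C$, and $y'\phi(1)=y'>C$. By concavity,

$$y'\phi(r)-C\ge(r-r_*)(y'-C)\qquad\text{for } r\in[r_*,1].$$

Hence every buyer satisfies

$$r_{y'}(a)\le r_*+\frac{(p'+L_{y'}(a)-C)^+}{y'-C}.$$

The probability of purchase is at least $\mathrm{Rev}(v-C)/p'$. By Lemma 1, the numerator therefore averages at most $p'$ over purchasers. This gives

$$\mathrm{Ext}(s')\le\frac\theta{y'}+\frac{p'}{y'-C}=\frac1{y'}\Big(\theta+p'+\frac{p'C}{y'-C}\Big).$$

We have $e^C-C(1+C)\ge1-C^2/2+C^3/6\ge1/3$. Thus $y'-C\ge p'e^C\ge p'C(1+C)$, and the last fraction is at most $1/(1+C)=1-\theta$. We conclude that $\mathrm{Ext}(s')\le(1+p')/y'\le e^{-C}$. ∎

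Combining Lemma 2 with (2) gives the form that we will use.

**Corollary 1.** Let $\alpha>0$. If $s$ is $\beta$-hard and has no $(\alpha,\beta)$-approximation, then every fine policy $(y',0,p')$ with $y'\ge(1+p')e^C$ has profit less than $\alpha R$.

## 6 General Distributions: An Improved Approximation

**Theorem 1.** The following pairs are achievable:

- (a) $\big((1-1/e)(1-1/\beta),\ \beta\big)$, for every $\beta\ge2$;
- (b) $(1/2,\ e)$;
- (c) $(1/6,\ 3/2)$;
- (d) $(\alpha,\beta)$ for every $\beta>e^{1/e}$ and some $\alpha=\alpha(\beta)>0$.

All four parts follow from one lemma. If cost policies fail, then purchasers must be effective on average. If fine policies fail, they must be ineffective on average. The lemma says when these conclusions are incompatible. We write $\ln^+x=\max\{0,\ln x\}$.

**Lemma 3.** Let $s$ be $\beta$-hard. Choose $\tau\in[0,1]$ with $\tau<T$, and put $g_0=1-e^{-\tau}/\beta$. Choose $u\in(0,g_0)$, $\alpha\in(0,1-u]$ and $\delta>0$, and put

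$$\kappa=\frac{\alpha}{1-u}\Big(\ln\frac{g_0}{u}+\frac{1-g_0}{g_0}\Big),\qquad b_0=\frac{T}{1+T-\tau}\le1 .$$

Then $s$ has an $(\alpha,\beta)$-approximation provided that

$$\kappa(1+\delta)\le1\qquad\text{and}\qquad\delta+b_0\ln^+\frac1{e(1-u)\delta}\le\ln\beta. \tag{3}$$

*Proof.* Assume that it has none. Let $a(g)=\inf\{x:\mu(a\le x)\ge g\}$ be the quantile function of $\mu$. For $g\in[u,1]$, define

$$b_g=a(\min\{g,g_0\}),\qquad p_g=\frac{\alpha m}{\min\{g,g_0\}}.$$

All averages below are over $g$ uniform in $[u,1]$. The average of $p_g$ is $\kappa m$. Let $\bar b>0$ be the average of $b_g$.

*Step 1: the quantiles are small.* By (1), $(1-g_0)\min\{a(g_0),z\}\le z\rho$. Hence $b_g\le ze^{\tau-T}<z$. It follows that

$$L_z(b_g)\ge(1+T-\tau)\,b_g,\qquad\text{and, again by (1),}\qquad(1-u)\bar b\le z\rho. \tag{4}$$

*Step 2: cost policies fail.* Apply Lemma 1 to $s$, and note that $p-C=m-T$. With (2), this gives $\mathbb E_\mu[(m-T+L_z(a))^+]\le\alpha m$. Keeping only the quantiles $g\ge u$ and using (4), we get

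$$(1-u)\big(m-T+(1+T-\tau)\bar b\big)\le\alpha m\le(1-u)m .$$

Therefore $\bar b\le b_0\le1$.

*Step 3: fine policies fail.* Put

$$\Delta_g=c+\ln\frac{1+p_g}{\beta(1-u)\bar b},\qquad y_g=ze^{\Delta_g}.$$

We have $\Delta_g>0$, because $c>\ln\beta$ and $\bar b\le1$. By (4), $y_g\ge(1+p_g)e^c/(\beta\rho)=(1+p_g)e^C$.

Suppose that $p_g+b_g\Delta_g\le m+c$ for some $g$. By Observation 1, every purchaser under $s$ with $a\le b_g$ then purchases under $(y_g,0,p_g)$. That policy earns at least $p_g\min\{g,g_0\}Q=\alpha R$, contradicting Corollary 1. So

$$m+c-p_g<b_g\Delta_g\qquad\text{for all }g\in[u,1].$$

Since $b_g$ is nondecreasing and $\Delta_g$ is nonincreasing, the average of their product is at most the product of their averages (Chebyshev's inequality). Applying Jensen's inequality to the logarithm gives

$$(1-\kappa)m+c<\bar b\Big(c-\ln\beta+\ln\frac{1+\kappa m}{(1-u)\bar b}\Big).$$

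Now use $(1-\bar b)c+\bar b\ln\beta\ge\ln\beta$, and then $\ln x\le x/e$:

$$\begin{aligned}(1-\kappa)m+\ln\beta&<\bar b\ln\frac{e\delta(1+\kappa m)}{\bar b}+\bar b\ln\frac1{e(1-u)\delta}\\&\le\delta(1+\kappa m)+b_0\ln^+\frac1{e(1-u)\delta}.\end{aligned}$$

By (3), the right side is at most $(1-\kappa)m+\ln\beta$, a contradiction. ∎

*Proof of Theorem 1.* By Observation 2, we may assume that $s$ is $\beta$-hard.

For (a), take $\tau=0$, $u=1/e$ and $\delta=1/\beta$. Then $\kappa=1+g_0\ln g_0$. The inequality $\ln(1/g_0)\ge2(1-g_0)/(1+g_0)$ gives

$$1-\kappa\ge\frac{2(\beta-1)}{\beta(2\beta-1)}\ge\frac1{\beta+1}\qquad\text{for }\beta\ge2,$$

which is the first condition in (3). The second holds because $1/\beta\le1/2<\ln(e-1)$.

For (b) and (c), use the following parameters. The last column bounds the left side of the second condition in (3).

| Case | $\tau$ | $u$ | $\delta$ | $\kappa\le$ | $b_0\le$ | Second condition |
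|---|---|---|---|---|---|---|
| (b), $T>1$ | $1$ | $1/2$ | $0.41$ | $0.705$ | $1$ | $0.995<1$ |
| (b), $T\le1$ | $0$ | $1/2$ | $0.2$ | $0.817$ | $1/2$ | $0.852<1$ |
| (c) | $0$ | $1/12$ | $0.402$ | $0.616$ | $1$ | $0.402<\ln\frac32$ |

For (d), take $\tau=0$, and choose $u<1-1/\beta$ so small that $\delta:=1/(e(1-u))\le\ln\beta$. Then choose $\alpha$ small enough to satisfy the first condition. ∎

## 7 The Optimal Profit Guarantee

We now ask how much profit can be kept when any constant loss in externalities is acceptable. The answer is governed by a pricing problem that involves neither fines nor risk.

**Definition 2.** Let $K$ be the least constant such that

$$\mathrm{Rev}(X+\lambda W)\le K\cdot\max\{\mathrm{Rev}(X),\ \mathrm{Rev}(X+W)\}$$

for all independent bounded real random variables $X,W$ and all $\lambda\in[0,1]$.

Since $X+\lambda W\le\max\{X,X+W\}$, a union bound shows that $1\le K\le2$.

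**Theorem 2.**

- (a) For every $\varepsilon\in(0,1/6)$, the pair $\big((1-6\varepsilon)/K,\ \varepsilon^{-6}\big)$ is achievable.
- (b) For every $\alpha\in(1/K,1]$, no pair $(\alpha,\beta)$ is achievable. In fact, there are $\gamma>0$ and independent instances with $\mathcal E\to0$ in which every simple policy with profit at least $\alpha R$ has externalities at least $\mathcal E^{1-\gamma}$.
- (c) $1-1/e\le1/K\le30/41$.

The next three subsections prove the three parts.

### 7.1 From Policies to Prices

The following lemma does not use independence. In it, $X$ is the largest margin that a buyer accepts under a cost policy, and $X+W$ is the largest margin she accepts under a fine policy.

**Lemma 4 (Linearization).** Let $\varepsilon\in(0,1/6)$, $B\ge1$ and $\beta=B/\varepsilon^3$, and let $s$ be $\beta$-hard. Put

$$y'=B(1+m)e^C,\qquad X=v-C,\qquad W=C-L_{y'}(a).$$

Then there is $\lambda\in[0,1]$ with $\Pr[X+\lambda W\ge(1-\varepsilon)m]\ge(1-\varepsilon)Q$.

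*Proof.* Let $a_1=z\rho/\varepsilon$, so that $\ln(z/a_1)=T+\ln(\varepsilon\beta)\ge T$. By (1) and Markov's inequality, $\mu(a>a_1)\le\varepsilon$. It suffices to find one $\lambda$ that works for all purchasers with $a\le a_1$.

Such a purchaser has $v\ge m+c+\ell$, where $\ell:=L_z(a)\ge aT$. Put

$$\Delta:=\ln\frac{y'}z=c+\ln\frac{\varepsilon^2(1+m)}{a_1}.$$

If $\Delta\le0$, then $L_{y'}(a)\le\ell$, and $\lambda=1$ works. Otherwise $L_{y'}(a)\le\ell+a\Delta$, and there are two cases.

Suppose that $a_1\le\varepsilon$. Since $c>\ln\beta>1$,

$$a\Delta\le a_1\big(c+m+\ln(1/a_1)\big)\le\varepsilon c+\varepsilon m+1/e\le c+\varepsilon m .$$

So $\lambda=1$ works again.

Suppose that $a_1>\varepsilon$. Then $\Delta\le c+\ln(\varepsilon+\varepsilon m)\le c+\varepsilon m$. Take $\lambda=T/(T+\Delta)$. We get

$$\lambda L_{y'}(a)\le\lambda\ell\Big(1+\frac\Delta T\Big)=\ell,\qquad(1-\lambda)C=\frac{T\Delta+\Delta c}{T+\Delta}\le\max\{\Delta,c\}\le c+\varepsilon m .$$

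Hence $X+\lambda W=v-(1-\lambda)C-\lambda L_{y'}(a)\ge(1-\varepsilon)m$. ∎

*Proof of Theorem 2(a).* Let $\alpha=(1-6\varepsilon)/K$ and $\beta=\varepsilon^{-6}$. Suppose that $s$ has no $(\alpha,\beta)$-approximation, so that it is $\beta$-hard. Apply Lemma 4 with $B=\varepsilon^{-3}$, and let $A$ be the event $X+\lambda W\ge(1-\varepsilon)m$.

Put $H=m/\varepsilon^3$, and note that $y'\ge(1+H)e^C$. By (2) and Corollary 1,

$$\mathrm{Rev}(X)\le\alpha R,\qquad x\Pr[X+W\ge x]\le\alpha R\quad\text{for }0<x\le H. \tag{5}$$

First suppose that $1-\lambda\le\varepsilon^2$. By (5), $\Pr[X\ge m/\varepsilon]\le\varepsilon Q$. On the rest of $A$ we have $(1-\lambda)X\le\varepsilon m$, and so $X+W\ge(1-2\varepsilon)m$. This price therefore earns at least $(1-2\varepsilon)^2R>\alpha R$, contradicting (5).

Now suppose that $1-\lambda>\varepsilon^2$. The variables $X'=\min\{X,H/2\}$ and $W'=\min\{W,H/2\}$ are bounded and independent. By (5), both $\mathrm{Rev}(X')$ and $\mathrm{Rev}(X'+W')$ are at most $\alpha R$.

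The truncation affects little of $A$. By (5), $\Pr[X>H/2]\le2\varepsilon^3Q\le\varepsilon Q$. On $A\cap\{W>H/2\}$ we have $X+W\ge(1-\lambda)W>m/(2\varepsilon)$, so this event has probability at most $2\varepsilon Q$. Consequently,

$$\mathrm{Rev}(X'+\lambda W')\ge(1-\varepsilon)m\cdot(1-4\varepsilon)Q>(1-6\varepsilon)R=K\alpha R,$$

contradicting the definition of $K$. ∎

### 7.2 From Prices to Policies

Conversely, every instance of the pricing problem arises from a market.

**Lemma 5 (Embedding).** Let $X,W$ be bounded and possibly dependent, and let $\lambda\in(0,1]$. Suppose that

$$\alpha\,\mathrm{Rev}(X+\lambda W)>M:=\max\{\mathrm{Rev}(X),\mathrm{Rev}(X+W)\}.$$

Then there are $\gamma>0$ and instances with $\mathcal E\to0$ in which every simple policy with profit at least $\alpha R$ has externalities at least $\mathcal E^{1-\gamma}$. In these instances, $v$ is a function of $X$ and $k$ is a function of $W$.

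*Proof.* Rescale so that $|X|,|W|\le1/2$. Choose $x>0$ and $\gamma\in(0,1/4)$ with $\alpha x\Pr[X+\lambda W\ge x]>M+3\gamma$. For large $N$, let

$$v=N(1+X),\qquad a=1-W\in[\tfrac12,\tfrac32].$$

Let $s$ have fine $e^N$, security $(1-\lambda)N$ and margin $Nx-1$. Then $z=e^{\lambda N}$, and $L_z(a)=\lambda Na+a(1-\ln a)$ with $0\le a(1-\ln a)\le1$. Every buyer with $X+\lambda W\ge x$ purchases. Thus

$$R\ge Nx\Pr[X+\lambda W\ge x]-1,\qquad\mathcal E\le\tfrac32e^{-N}.$$

Put $t=2\gamma N$, and consider a simple policy with margin $m'$ and externalities at most $e^{-N+t}$.

- A cost policy must have security at least $N-t$. Its purchasers satisfy $NX\ge m'-t$.
- A fine policy must have $y'\ge e^{N-t}/2$, because every risk is at least $\min\{1,1/(2y')\}$. Then $L_{y'}(a)\ge a(N-t-1)$, and its purchasers satisfy $N(X+W)\ge m'-\frac32(t+1)$.

In either case the profit is at most $NM+\frac32(t+1)=N(M+3\gamma)+\frac32$. For large $N$, this is less than $\alpha R$, and $e^{-N+t}\ge\mathcal E^{1-\gamma}$. ∎

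Theorem 2(b) follows by applying Lemma 5 to independent $X,W$ whose ratio in Definition 2 exceeds $1/\alpha$. Such a ratio exceeds $1$, so $\lambda>0$.

### 7.3 Bounds on the Threshold

Theorem 1(a) achieves every $\alpha<1-1/e$ with a finite $\beta$. By Theorem 2(b), $1/K\ge1-1/e$. The following example gives the other half of Theorem 2(c).

**Example 1.** Let $\lambda=11/20$, and let $\eta>0$ be small. Take independent $X$ and $W$ with

$$X=\begin{cases}44&\text{w.p. }\eta/44,\\33&\text{w.p. }\eta/132,\\0&\text{otherwise,}\end{cases}\qquad W=\begin{cases}60&\text{w.p. }\eta/60,\\0&\text{w.p. }4/15,\\-20&\text{otherwise.}\end{cases}$$

Then $\mathrm{Rev}(X)=\eta$. Up to $O(\eta^2)$, the tail probabilities of $X+W$ are as follows, in units of $\eta/1980$.

| $x$ | $60$ | $44$ | $33$ | $24$ | $13$ |
|---|---|---|---|---|---|
| $\Pr[X+W\ge x]$ | $33$ | $45$ | $49$ | $82$ | $93$ |

So $\mathrm{Rev}(X+W)=\eta+O(\eta^2)$. On the other hand, $X+\lambda W\ge33$ exactly when $X+W\ge24$. This gives $\mathrm{Rev}(X+\lambda W)\ge\frac{41}{30}\eta-O(\eta^2)$, and hence $K\ge41/30$.

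When the market has only two kinds of buyers, say experts and novices, we can evaluate the threshold.

**Proposition 1.** For markets in which $k$ takes at most two values, Theorem 2(a) and (b) hold with $K$ replaced by $4/3$.

*Proof.* In both reductions, $v$ corresponds to $X$ and $k$ corresponds to $W$. So it suffices to show that the best constant in Definition 2 is $4/3$ when $W$ takes at most two values.

For the lower bound, take $\lambda=2/3$. Let $X=6$ with probability $\eta/6$, and $X=0$ otherwise. Let $W=6$ with probability $\eta/6$, and $W=-3$ otherwise. Up to $O(\eta^2)$, both $\mathrm{Rev}(X)$ and $\mathrm{Rev}(X+W)$ equal $\eta$, while price $4$ earns $4\eta/3$ from $X+\lambda W$.

For the upper bound, rescale so that the price offered to $X+\lambda W$ is $1$. Let $A=\{X+\lambda W\ge1\}$, let $M$ be as in Lemma 5, and suppose that $G:=\Pr[A]/M>1$. Then $0<\lambda<1$, and $W$ takes values $w_1>0>w_2$. Put

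$$\pi=\Pr[W=w_1],\quad r=\frac{\Pr[A,\ W=w_1]}M,\quad\xi=(1-\lambda w_1)^+,\quad q=\frac1{1-\lambda w_2}.$$

Independence and $\mathrm{Rev}(X)\le M$ give $r\xi\le\pi$ and $G-r\le(1-\pi)q$. On $A$ we have $X+W\ge1+(1-\lambda)W$, so $r\le\lambda/(1-(1-\lambda)\xi)$. Therefore

$$G\le q+\frac{\lambda(1-q\xi)}{1-(1-\lambda)\xi}.$$

The right side is monotone in $\xi\in[0,1]$, with endpoint values $q+\lambda$ and $1$. Hence $q\ge G-\lambda$. It follows that everywhere on $A$,

$$X+W\ge1+(1-\lambda)w_2=\frac{1-(1-\lambda)/q}{\lambda}\ge\frac{G-1}{\lambda(G-\lambda)}.$$

Since $\mathrm{Rev}(X+W)\le M$, we get $G(G-1)\le\lambda(G-\lambda)\le G^2/4$. Thus $G\le4/3$. ∎

## 8 Lower Bound on Externalities

Giving up profit does not allow the externality factor to approach $1$.

**Theorem 3.** For every $\alpha>0$, the pair $(\alpha,1.004)$ is not achievable.

The example has three groups of purchasers. A small fine does too little to secure the two effective groups. A larger fine drives one of them away, while the ineffective group stays.

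**Example 2.** Let $s$ have $z=1/2$, $c=0.01$ and $p=0.01001$. Put

$$(a_1,a_2,a_3)=(0.03,\ 0.16,\ \infty),\qquad(w_1,w_2,w_3)=(0.5,\ 0.05,\ 0.45),$$

$$v_1=p+L_z(a_1)\approx0.1244,\qquad v_2=p+L_z(a_2)\approx0.3523,\qquad v_3=0.7 .$$

For small $\eta>0$, draw $v_i$ with probability proportional to $\eta^i$. Independently, draw $a_j$ with probability proportional to $w_j\eta^{-j}$. Up to a common normalization, type $(i,j)$ has weight $w_j\eta^{i-j}$.

*Proof of Theorem 3.* Under $s$, exactly the types with $i\ge j$ purchase. Those with $i>j$ have total weight $O(\eta)$. As $\eta\to0$, the weighted profit of $s$ tends to $m=10^{-5}$, and $\mathcal E\to0.496\,e^{-0.01}$. So $1.004\,\mathcal E<0.4931$ for small $\eta$.

Fix $\alpha>0$, and consider a simple policy with profit at least $\alpha R$. Values are at most $0.7$, so for small $\eta$ it must sell to some type with $i\le j$. If it is a cost policy, its security is below $0.7$, and its externalities exceed $e^{-0.7}>0.496$.

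Now let it be a fine policy $(y',0,p')$. Every purchaser with $i<j$ has risk $1$. This is clear when $j=3$. Type $(1,2)$ purchases only if $L_{y'}(a_2)\le v_1<a_2$, which forces $y'<a_2$.

If type $(i,i)$ purchases for some $i\le2$, then $y'\le y_i:=ze^{p/a_i}$, since $L_{y_i}(a_i)=v_i$. Here $y_1<0.7$ and $y_2<0.5323$. In that case type $(3,3)$ also purchases, because Observation 1 gives

$$p'+y'\le v_i+y'-L_{y'}(a_i)\le v_i+y_i-L_{y_i}(a_i)=y_i<v_3 .$$

So the set of $i$ for which $(i,i)$ purchases is either empty or one of the following.

| Set | Lower bound on its average risk |
|---|---|
| $\{3\}$ | $1$ |
| $\{2,3\}$ | $0.45/0.5=0.9$ |
| $\{1,3\}$ | $(0.45+0.015/0.7)/0.95>0.496$ |
| $\{1,2,3\}$ | $0.45+0.023/0.5323>0.4932$ |

The purchasers with $i\le j$ therefore have average risk above $0.4932$, and their weight is at least $0.05$. The externalities are at least $0.4932-O(\eta)$, which exceeds $0.4931$ for small $\eta$. ∎

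## 9 Correlated Distributions

In this section, $(v,k)$ may have any joint distribution.

**Theorem 4.**

- (a) For every $\varepsilon\in(0,1/6)$, every policy with positive profit has a $(1/2-\varepsilon,\ \beta)$-approximation, where $\beta=4\varepsilon^{-3}\ln(e+\ln(1/\mathcal E))$.
- (b) For every $\alpha>1/2$, there are $\gamma>0$ and instances with $\mathcal E\to0$ in which every simple policy with profit at least $\alpha R$ has externalities at least $\mathcal E^{1-\gamma}$.
- (c) For every $\alpha\in(0,1]$, there are $\gamma>0$ and instances with $\mathcal E\to0$ in which every simple policy with profit at least $\alpha R$ has externalities at least $\gamma\,\mathcal E\ln\ln(1/\mathcal E)$.

*Proof of (a).* Let $\alpha=1/2-\varepsilon$. We may assume that $s$ is $\beta$-hard and that (2) holds. Apply Lemma 4 with $B=4\ln(e+\ln(1/\mathcal E))\ge4\ln(e+C)$, and put $p'=(1-\varepsilon)m$.

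One of $X$ and $X+W$ is at least $p'$ with probability at least $(1-\varepsilon)Q/2$. Since $(1-\varepsilon)^2/2>\alpha$, inequality (2) rules out $X$. So the fine policy $s'=(y',0,p')$ has profit greater than $\alpha R\ge\mathrm{Rev}(v-C)$.

Let $r_*=e^{-C}/2$. For $r\in[r_*,1]$ we have $y'\phi(r)\ge2C$, so a purchaser under $s'$ with risk above $r$ has $v-C\ge y'\phi(r)/2$. Such buyers have probability at most $2\,\mathrm{Rev}(v-C)/(y'\phi(r))$. They therefore make up at most a $2p'/(y'\phi(r))$ fraction of the purchasers. Integrating over $r$,

$$\mathrm{Ext}(s')\le r_*+\frac{2p'}{y'}\int_{r_*}^1\frac{dr}{\phi(r)}=\frac{e^{-C}}2+\frac{2p'}{y'}\ln(1+\ln2+C)\le e^{-C}=\beta\mathcal E.\qquad∎$$

*Proof of (b).* We use the standard example showing that the weak $L^1$ quasinorm violates the triangle inequality. Let $U$ be uniform on $(0,1)$, and define $X$ and $W$ by

$$X=\min\{1/U,\,4\},\qquad X+W=\min\{1/(1-U),\,4\}.$$

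Both have revenue $1$, while their average $X+W/2$ is always at least $2$. Now apply Lemma 5. ∎

For part (c), we add rare buyers with very high values at many levels of risk. Each level contributes to the externalities of a fine policy, but a single price earns little from all of them together.

**Example 3.** Let $n$ be a large integer, $\sigma=\alpha/10$ and $Y=e^{n^2+n+3}$. For $j=1,\dots,n$, put $a_j=Ye^{-j}$ and $x_j=L_Y(a_j)=(1+j)a_j$. With probability $\sigma/x_j$, the buyer has the *rare* type $(v,a)=(2x_j,a_j)$. Otherwise she has the *ordinary* type

$$v_0=n^2+2-1/n,\qquad a_0=1-1/n .$$

Let $s$ have $z=a_0e^{n^2}$, $c=n$ and $p=n+1$.

*Proof of (c).* We have $x_j\ge e^{n^2+3}>v_0$. Also $x_{j+1}/x_j<2/3$, so $\sum_{i\le j}1/x_i\le3/x_j$. In particular, the rare types have total probability at most $e^{-n^2}$.

Under $s$, the ordinary type purchases, since $v_0=p+L_z(a_0)$. Her risk is $e^{-n^2-n}$, and every rare type has risk between $e^{-n^2-n}$ and $e^{-n}$. Hence

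$$R\ge0.9,\qquad e^{-n^2-n}\le\mathcal E\le3e^{-n^2-n}.$$

A policy that sells only to rare types earns at most $\max_j2x_j\cdot3\sigma/x_j=6\sigma<\alpha R$. So a simple policy with profit at least $\alpha R$ sells to the ordinary type. If it is a cost policy, its externalities are at least $e^{-v_0}\ge e^{n-2}\mathcal E/3$.

If it is a fine policy, then $L_{y'}(a_0)\le v_0$ forces $y'\le ze^{(n+1)/a_0}\le Y$, and its price is at most $v_0$. Every rare type $j$ then purchases, with risk at least $e^{-j}$. The externalities are at least

$$\sum_{j=1}^n\frac{\sigma e^{-j}}{x_j}=\frac\sigma Y\sum_{j=1}^n\frac1{1+j}\ge\frac{\sigma}{3e^3}\,\mathcal E\ln\frac n2 .$$

Since $\ln\ln(1/\mathcal E)\le\ln(n^2+n)$, the claim follows in both cases. ∎

## 10 Summary

A regulator restricted to one tool can keep half of the seller's profit while increasing externalities by at most a factor of $e$. With a larger constant in externalities, she can keep any fraction of the profit below $1/K$, and she cannot guarantee any fraction above it. This threshold becomes $3/4$ when there are two levels of effectiveness. For correlated markets it becomes $1/2$, at the unavoidable price of a $\Theta(\log\log(1/\mathcal E))$ factor in externalities.

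Some questions remain open. We have not evaluated $K$: our bounds place $1/K$ between $0.632$ and $0.732$, and we do not know whether $\alpha=1/K$ is itself achievable with a finite $\beta$. The infimum of the externality factors that allow a constant fraction of the profit lies between $1.004$ and $e^{1/e}<1.445$, and we have not determined it.
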